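\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rmD}{\mathrm D}
\newcommand{\rmC}{\mathrm C}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmL}{\mathrm L}
\newcommand{\bfD}{\mathbf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\LB}{\lambda_{\mathrm B}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
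\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
\newcommand{\calY}{\mathcal Y}
\newcommand{\mfU}{\mathfrak U}
\newcommand{\mfd}{\mathfrak d}
\newcommand{\mfe}{\mathfrak e}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfk}{\mathsf k}
\newcommand{\Zs}{Z^{\mathrm s}}
\newcommand{\Zf}{Z^{\mathrm f}}

\begin{document}

\title{Multistability, oscillations, and chaos in diffusive mixing
for reaction-diffusion systems with detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider mass-action reaction-diffusion systems with detailed balance on the
real line, with different chemical equilibria at $x=\pm\infty$. We prove that
any two positive equilibria are connected by a similarity profile, for all
networks and all diffusion constants. Our main result is that such profiles need
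not describe the long-time behavior. In the variables $\tau\sim\log t$ and
$y\sim x/\sqrt t$, every smooth dissipative flow in $\R^n$ occurs, up to a small
$\rmC^1$ perturbation and a constant change of speed, as the asymptotic dynamics
of an open set of solutions. Reactions $X+X'\rightleftharpoons X''$ and any two
distinct values of the diffusion constants are enough.

In particular, one pair of states at infinity can admit arbitrarily many stable
profiles, and the mixing layer can oscillate forever, periodically or
chaotically in $\log t$.
\medskip

\noindent\emph{Keywords:} Detailed balance, diffusive mixing, similarity
profiles, relative entropy, realization of vector fields.
\smallskip

\noindent\emph{MSC:} 35K57, 35C06, 35B40, 37L10.
\end{abstract}

\section{Introduction}
\label{se:intro}

This paper concerns the long-time behavior of reversible reaction-diffusion
systems that connect two reservoirs of infinite mass. On a bounded domain with
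no-flux conditions, detailed balance makes the Boltzmann entropy a Lyapunov
function and excludes sustained oscillations, see e.g.\ \cite{Gro83,DeF06,MHM15}.
On the real line, with different equilibria at the two ends, one expects a
transition layer of width $\sqrt t$ whose shape settles down and depends only on
the end states. This \emph{diffusive mixing} is known for scalar nonlinear
diffusion \cite{vDP77} and for the real Ginzburg--Landau equation
\cite{BrK92,CoE92,GaM98}. Its study for mass-action systems was begun by Gallay
and Slijep\v cevi\'c \cite{GaS22} and by Mielke and Schindler
\cite{MiS23a,MiS23b,MiS23c}; see \cite{EiS25} for a related result on damped gas
flow.

Our model for the vector $\tilde c$ of concentrations is
\begin{equation}\label{eq:RDS}
 \tilde c_t=\bfD\tilde c_{xx}+R(\tilde c),\qquad \tilde c(t,\pm\infty)=C_\pm ,
\end{equation}
where $\bfD=\mathrm{diag}(d_i)$ with $d_i>0$, the term $R$ is of mass-action type
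with detailed balance, and $R(C_\pm)=0$. For $t_0>0$ we put
$\tau=\log(1{+}t/t_0)$, $y=x/\sqrt{t{+}t_0}$, and $c(\tau,y)=\tilde c(t,x)$,
which gives
\begin{equation}\label{eq:scaled}
 c_\tau=\bfD c_{yy}+\frac y2c_y+t_0\ee^\tau R(c).
\end{equation}
The growing factor drives $c$ towards local equilibrium. Let $U=Qc\in\R^m$
collect the quantities conserved by the reactions, and let $\Psi(U)$ be the
corresponding equilibrium. The formal limit of \eqref{eq:scaled} is the
\emph{reduced system}
\begin{equation}\label{eq:reduced}
 U_\tau=A(U)_{yy}+\frac y2U_y\qquad\text{with }A(U)=Q\bfD\Psi(U).
\end{equation}
Its steady states give the \emph{similarity profiles} $C=\Psi(U)$.

There are three basic questions: whether a profile exists, whether it is
determined by $C_\pm$, and whether solutions converge to a profile. Existence and
uniqueness are proved in \cite{MiS23a} under a monotonicity assumption on $A$.
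Already for $X_1{+}X_2\rightleftharpoons X_3$ this restricts the diffusion
constants, and positivity of the profile is obtained only for nearby end states,
see \cite[Sec.\,4.4]{MiS23b}. Convergence is proved in \cite{MiS23c} for
$\alpha X_1\rightleftharpoons\beta X_2$ if $\alpha=\beta$ or if the profile is
flat enough. That paper also proposes to extend the theory to general networks.

We answer the three questions for general networks. The first answer is positive:
by Theorem \ref{th:exist}, positive profiles exist without any monotonicity or
smallness. The other two are negative. Given a dissipative vector field $f$ on
$\R^n$, Theorem \ref{th:main} provides a mass-conserving network of binary
reactions, end states $C_\pm$, an $n$-parameter family of shapes $C_\xi(y)$, and
a field $\hat f$ that is $\rmC^1$-close to $f$. All solutions starting near this
family (with $t_0$ large) satisfy
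\[
 \calE\big(c(\tau)\,|\,C_{\zeta(\tau)}\big)\le K\ee^{-2\sigma\tau}
 \qquad\text{for some solution of }\ \dot\zeta=\eps\hat f(\zeta),
\]
where $\calE$ is the relative Boltzmann entropy. Conversely, every trajectory
$\zeta$ in the absorbing ball occurs. Hence the end states need not select the
profile, and $\tilde c(t,\sqrt t\,y)$ need not converge at all, see Corollary
\ref{co:examples}. Each species diffuses with constant $1$ or $d$, where $d>1$ is
prescribed arbitrarily. This is sharp, because for $d=1$ the vector $Q\tilde c$
solves the heat equation.

Several earlier ideas enter. Realizing vector fields on center manifolds of
parabolic equations is a method due to Pol\'a\v cik, see
\cite{Pol95,DaP99,Vak00}. In our setting the reactions are constrained by
thermodynamics, and they do not even appear in \eqref{eq:reduced}. The dynamics
has to be produced by the equilibrium constants. The link between the spectrum in
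similarity variables and non-uniqueness is familiar from the Navier--Stokes
equations \cite{JiS15}. Multiple similarity solutions are known for alloy models
with a moving phase boundary, see \cite{CMSB98} and the work of Coates and
Kirkaldy and of Maugis et al.\ cited there. Our mixtures are ideal and have a
single phase. Finally, even the heat equation has complicated rescaled dynamics if
the data oscillate at infinity \cite{VaZ02}. Our data may equal $C_\pm$ outside a
bounded interval.

The mechanism is explained in Section \ref{se:linear} on a linear system. One
component drives a flux of a second one for $y\in[-3,-2]$, and the second drives a
flux of the first for $y\in[2,3]$. Locally this system is triangular, but globally
it contains a positive feedback loop, and a suitable gain produces a neutral mode.
Section \ref{se:RDS} introduces the networks, proves the existence of profiles,
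and states the main result. In Section \ref{se:approx} we show that all nonlinear
fluxes with this locally triangular form are limits of mass-action fluxes $A$.
Section \ref{se:manifold} constructs the invariant manifold of \eqref{eq:reduced}.
In Section \ref{se:full} we return to \eqref{eq:scaled}. There we combine the
splitting of the entropy dissipation from \cite{MiS23c} with an estimate for $Qc$
in a weaker norm, which replaces the flatness condition.

\section{A neutral mode for a linear diffusion system on the whole line}
\label{se:linear}

We write $\rmH^s=\rmH^s(\R)$ for $s\in\Z$, also for vector-valued functions, and
$\rmH^\infty=\bigcap_s\rmH^s$. The reflection of $u$ is $\check u(y)=u(-y)$. Let
$Lu=u_{yy}+\frac y2u_y$ and $\calG(t,x)=(4\pi t)^{-1/2}\ee^{-x^2/(4t)}$. Then
\[
 (\ee^{\tau L}u)(y)=\int_\R\calG(\ee^\tau{-}1,\ee^{\tau/2}y{-}y')\,u(y')\dd y'
 \quad\text{and}\quad
 \|\ee^{\tau L}u\|_{\rmL^2}\le\ee^{-\tau/4}\|u\|_{\rmL^2}.
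\]
The operator $h\mapsto\ee^{\tau L}h''$ has the kernel
\begin{equation}\label{eq:kernel}
 \sfk(\tau,y,y')=\calG_{xx}(\ee^\tau{-}1,\ee^{\tau/2}y{-}y'),\qquad
 \text{where }\calG_{xx}=\frac{x^2-2t}{4t^2}\,\calG .
\end{equation}
Set $J=[2,3]$ and take $\gamma\in\rmC^\infty(\R)$ that is positive on $(2,3)$ and
zero elsewhere. For $w=(u,v)$ we define
\[
 \calL w=Lw+(bw)_{yy}\qquad\text{with } b(y)w=\big(\check\gamma(y)v,\ \gamma(y)u\big).
\]
The following standard facts are verified in the appendix.

\begin{lemma}[Maximal regularity]\label{le:maxreg}
For $s\in\Z$, $w^0\in\rmH^s$, and $g\in\rmL^2(0,1;\rmH^{s-1})$, the problem
$w_\tau=\calL w+g$, $w(0)=w^0$, has a unique solution in $\rmC([0,1];\rmH^s)$, and
\begin{equation}\label{eq:maxreg}
 \|w\|_{\rmC([0,1];\rmH^s)}+\|w\|_{\rmL^2(0,1;\rmH^{s+1})}
 \le K_s\big(\|w^0\|_{\rmH^s}+\|g\|_{\rmL^2(0,1;\rmH^{s-1})}\big).
\end{equation}
The resulting semigroup $\ee^{\tau\calL}$ is bounded from $\rmH^s$ to $\rmH^{s'}$
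for all $\tau>0$ and $s,s'\in\Z$. The same statements hold for $L$.
\end{lemma}

The diffusion matrix $1+b(y)$ has only the eigenvalue $1$. Nevertheless, the
coupling can cancel the decay of $\ee^{\tau L}$ in exactly one direction.

\begin{proposition}[A simple neutral mode]\label{pr:neutral}
After multiplying $\gamma$ by a suitable positive number, the following holds.
There are $\sigma\in(0,1/16]$, a function $\varphi\in\rmH^\infty$ with $\varphi>0$
on $J$, and a linear functional $\ell$, continuous on every $\rmH^s$, such that
$\phi=(\varphi,\check\varphi)$ satisfies $\calL\phi=0$ and $\ell\phi=1$, and
\begin{equation}\label{eq:dichotomy}
 \ell\,\ee^{\tau\calL}=\ell,\qquad
 \|\ee^{\tau\calL}w-\phi\,\ell w\|_{\rmH^s}\le K_s\ee^{-2\sigma\tau}\|w\|_{\rmH^s}
 \quad\text{for }\tau\ge0,\ s\in\Z.
\end{equation}
Moreover, $\vartheta:=\ell\big((\check\gamma\check\varphi)'',0\big)\neq0$.
\end{proposition}

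\begin{proof}
\emph{Step 1: Reduction to eigenvalues.} For $w(\tau)=\ee^{\tau\calL}w^0$ with
$w^0\in\rmL^2$ we have
\[
 (\ee^{\calL}-\ee^{L})w^0=\int_0^1\ee^{(1-\tau)L}\big(bw(\tau)\big)_{yy}\dd\tau .
\]
The left-hand side is bounded in $\rmH^1$ by Lemma \ref{le:maxreg}. By
\eqref{eq:kernel}, the right-hand side is at most $K\ee^{-|y|}\|w^0\|_{\rmL^2}$
for $|y|\ge4$. Thus $\ee^\calL-\ee^L$ is compact on $\rmL^2$, and the essential
growth bound of $\ee^{\tau\calL}$ is at most $-1/4$. By \cite[Sec.\,V.3]{EnN00},
the spectrum of $\calL$ in $\operatorname{Re}\lambda\ge-1/8$ consists of finitely
many eigenvalues of finite algebraic multiplicity, and on the complementary
spectral subspace the semigroup is $O(\ee^{-\tau/8})$. By smoothing, all
generalized eigenfunctions lie in $\rmH^\infty$.

\emph{Step 2: Positivity of the loop.} For $y,y'\in J$ we have
$(\ee^{\tau/2}y+y')^2>2(\ee^\tau{-}1)$, and so
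\begin{equation}\label{eq:positive}
 0<\sfk(\tau,y,-y')\le K\ee^{-3\tau/2}\qquad\text{for all }\tau>0 .
\end{equation}
The upper bound also holds for the modulus of each $y$-derivative. For
$\operatorname{Re}\lambda\ge0$ we define a compact operator on $\rmC(J)$ by
\[
 (\calP_\lambda\psi)(y)=\int_J\sfk_\lambda(y,y')\gamma(y')\psi(y')\dd y',\qquad
 \sfk_\lambda(y,y')=\int_0^\infty\ee^{-\lambda\tau}\sfk(\tau,y,-y')\dd\tau .
\]
In other words, $\calP_\lambda\psi=(\lambda{-}L)^{-1}(\check\gamma\check\psi)''|_J$.
The operator $\calP_0$ is strongly positive. By the Krein--Rutman theorem its
spectral radius is a positive simple eigenvalue, all other eigenvalues have smaller
modulus, and there are an eigenfunction $\psi_0>0$ and an adjoint eigenvector
$\psi^*$ which is a nonzero nonnegative measure. We scale $\gamma$ such that this
eigenvalue is $1$. Since $\psi_0=\calP_0\psi_0$ is smooth,
$\varphi:=(-L)^{-1}(\check\gamma\check\psi_0)''$ lies in $\rmH^\infty$. We have
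$\varphi|_J=\psi_0$, and hence $\calL\phi=0$.

\emph{Step 3: Eigenvalues with $\operatorname{Re}\lambda\ge0$.} As $L$ commutes
with the reflection, $\calL w=\lambda w$ means
$u=(\lambda{-}L)^{-1}(\check\gamma v)''$ and
$\check v=(\lambda{-}L)^{-1}(\check\gamma\check u)''$. So $w$ is determined by
$\psi_1=u|_J$ and $\psi_2=\check v|_J$, which satisfy $\psi_1=\calP_\lambda\psi_2$
and $\psi_2=\calP_\lambda\psi_1$. If $\lambda\ne0$, then \eqref{eq:positive} gives
$|\sfk_\lambda|<\sfk_0$ on the compact set $J\times J$. Hence $\calP_\lambda$ is a
strict contraction for the norm $\max_J|\psi|/\psi_0$, and $w=0$. If $\lambda=0$,
then $\calP_0(\psi_1{\pm}\psi_2)=\pm(\psi_1{\pm}\psi_2)$, so $w$ is a multiple of
$\phi$.

Next suppose that $-\calL w=(g_1,g_2)$ with $w,g_1,g_2\in\rmH^\infty$. Then
\[
 \psi_1+\psi_2=\calP_0(\psi_1{+}\psi_2)+(-L)^{-1}(g_1{+}\check g_2)|_J .
\]
Applying $\psi^*$ shows that the last term cannot be positive on all of $J$. This
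excludes $g=\phi$, because
$(-L)^{-1}\varphi=\int_0^\infty\tau\,\ee^{\tau L}(\check\gamma\check\varphi)''\dd\tau$
is positive on $J$ by \eqref{eq:positive}. Hence the eigenvalue $0$ is
algebraically simple. Writing its spectral projection as $\phi\,\ell$, we obtain
\eqref{eq:dichotomy} for $s=0$. The smoothing property extends
$\ell=\ell\,\ee^\calL$ and \eqref{eq:dichotomy} to all $s$.

The same test excludes $g=((\check\gamma\check\varphi)'',0)$, since $\varphi>0$ on
$J$. If $\vartheta=\ell g$ were zero, then
$w=\int_0^\infty\ee^{\tau\calL}g\dd\tau$ would solve $-\calL w=g$. So
$\vartheta\ne0$.
\end{proof}

From now on $\gamma$ and $\sigma$ are fixed. By Duhamel's formula,
$w_\tau=\calL w+g$ implies $\frac{\mathrm d}{\mathrm d\tau}\ell w=\ell g$. Let
$\calY^s$ be the Hilbert space of all $g$ with
$\ee^{-\sigma|\tau|}g\in\rmL^2(\R;\rmH^s)$.

\begin{corollary}[Weighted estimates]\label{co:weighted}
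{\rm(a)} If $w_\tau=\calL w+g$ on $[0,T]$ and $\ell w\equiv0$, then, with $K$
independent of $T$,
\[
 \int_0^T\ee^{2\sigma\tau}\|w\|_{\rmL^2}^2\dd\tau\le
 K\Big(\|w(0)\|_{\rmH^{-1}}^2+\int_0^T\ee^{2\sigma\tau}\|g\|_{\rmH^{-2}}^2\dd\tau\Big).
\]
{\rm(b)} For each $g\in\calY^1$ there is a unique solution $w=\calT g\in\calY^3$ of
$w_\tau=\calL w+g$ on $\R$ with $\ell w(0)=0$. It satisfies
$\|w\|_{\calY^3}+\|w(0)\|_{\rmH^2}\le K\|g\|_{\calY^1}$.
\end{corollary}

\begin{proof}
In (a) we extend $g$ by zero. By \eqref{eq:maxreg} and \eqref{eq:dichotomy}, the
norms on the left of \eqref{eq:maxreg}, taken over $[j,j{+}1]$, are at most
\[
 K\Big(\ee^{-2\sigma j}\|w(0)\|_{\rmH^s}
 +\sum\nolimits_{i\le j}\ee^{-2\sigma(j-i)}\|g\|_{\rmL^2(i,i+1;\rmH^{s-1})}\Big).
\]
We take $s=-1$ and apply Young's convolution inequality. In (b) we set
\[
 (\calT g)(\tau)=\phi\int_0^\tau\ell g\dd\tau'
 +\int_{-\infty}^\tau\ee^{(\tau-\tau')\calL}(g-\phi\,\ell g)\dd\tau'.
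\]
Young's inequality bounds the first term directly and the second one as before,
now with $s=2$. A homogeneous solution in $\calY^3$ with $\ell w=0$ vanishes, by
\eqref{eq:dichotomy} and $w(\tau)=\ee^{(\tau-\tau')\calL}w(\tau')$ with
$\tau'\to-\infty$ along a suitable sequence.
\end{proof}

\section{The reaction-diffusion system}
\label{se:RDS}

\subsection{General networks and their similarity profiles}

Consider finitely many species $X_i$, $i\in I$, and reaction pairs with
stoichiometric vectors $\alpha^r,\beta^r\in\N_0^I$. Detailed balance means that
\[
 R(c)=\sum\nolimits_rk_r\big((c/c^*)^{\beta^r}-(c/c^*)^{\alpha^r}\big)(\alpha^r-\beta^r)
\]
for some $c^*\in(0,\infty)^I$ and rate constants $k_r>0$. Quotients, roots, and
logarithms of vectors are taken componentwise. With $\LB(z)=z\log z-z+1$ and
$\Gamma(a,b)=(a{-}b)(\log a-\log b)$, the relative entropy and the density of the
reactive dissipation are
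\begin{align*}
 \calE(c\,|\,C)&=\int_\R\sum\nolimits_iC_i\,\LB(c_i/C_i)\dd y,\\
 \mfd(c)&=-R(c)\cdot\log(c/c^*)
 =\sum\nolimits_rk_r\Gamma\big((c/c^*)^{\alpha^r},(c/c^*)^{\beta^r}\big)\ge0 .
\end{align*}
Let $Q:\R^I\to\R^m$, $m\ge1$, be a surjective matrix with columns $q_i$ whose
kernel is spanned by the vectors $\alpha^r-\beta^r$. The positive equilibria are
\[
 \sfc(\mu)=\big(c_i^*\ee^{q_i\cdot\mu}\big)_{i\in I},\qquad\mu\in\R^m .
\]
By Birch's theorem (see \cite{HoJ72}), $\mu\mapsto Q\sfc(\mu)$ is a diffeomorphism
from $\R^m$ onto the interior $\mfU$ of the cone $Q[0,\infty)^I$. The same holds
for $\mu\mapsto Q\bfD\sfc(\mu)$. Thus $\Psi(Q\sfc(\mu)):=\sfc(\mu)$ defines a
smooth map on $\mfU$, and $A=Q\bfD\Psi$ is a diffeomorphism of $\mfU$. A
\emph{similarity profile} is a function $C=\Psi(U)$ with
$U\in\rmC^\infty(\R;\mfU)$ and
\[
 A(U)''+\frac y2U'=0,\qquad C(\pm\infty)=C_\pm .
\]

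\begin{theorem}[Existence of similarity profiles]\label{th:exist}
For every network as above and all $d_i>0$, any two positive equilibria $C_\pm$
are connected by a similarity profile. More generally, this holds if
$C_\pm=\lim_{s\to\infty}\sfc(\mu_\pm{-}s\nu_\pm)$ with $q_i\cdot\nu_\pm\ge0$ for
all $i$, provided that $Q(C_-{+}C_+)\in\mfU$.
\end{theorem}

Positive equilibria correspond to $\nu_\pm=0$. For
$X_1{+}X_2\rightleftharpoons X_3$ the general case includes $C_-=(1,0,0)$ and
$C_+=(0,1,0)$, which answers a question in \cite[Sec.\,4.4]{MiS23b}.

\begin{proof}
Fix a smooth $\bar\mu$ with $\bar\mu(y)=\mu_\pm-|y|\nu_\pm$ for $\pm y\ge1$. For
$Y\ge1$ and $\theta\in[0,1]$ we consider
\begin{equation}\label{eq:BVP}
 a''+\theta\frac y2U'=0\ \text{ on }(-Y,Y),\qquad\mu(\pm Y)=\bar\mu(\pm Y),
\end{equation}
where $C=\sfc(\mu)$, $U=QC$, and $a=Q\bfD C$. Let $\hat\mu$ be smooth with the same
boundary values, and set $\hat C=\sfc(\hat\mu)$ and
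$h=\sum_i\hat C_i\LB(C_i/\hat C_i)$. Then
$h'=U'\cdot(\mu{-}\hat\mu)-(U{-}Q\hat C)\cdot\hat\mu'$, and testing
\eqref{eq:BVP} with $\mu-\hat\mu$ gives
\begin{equation}\label{eq:BVPentropy}
 \int_{-Y}^Y\Big(\sum_id_i\frac{(C_i')^2}{C_i}+\frac\theta2h\Big)\dd y
 =\int_{-Y}^Y\Big(a'+\theta\frac y2(U-Q\hat C)\Big)\cdot\hat\mu'\dd y .
\end{equation}

\emph{Step 1: Limits of solutions.} Let $C\ge0$ be a locally uniform limit of
solutions on an interval, with converging values of $\theta$. Then
$(a'+\theta\frac y2U)'=\frac\theta2U$ in distributions, so $a\in\rmC^1$. Suppose
that $a(y_0)\in\partial\mfU$ at an interior point $y_0$. Choose $\nu\ne0$ with
$\nu\cdot q_i\ge0$ for all $i$ and $\nu\cdot a(y_0)=0$. The function
$g=\nu\cdot a\ge0$ satisfies $g(y_0)=g'(y_0)=0$ and
$0\le\nu\cdot U\le g/\min_id_i$. Hence
\[
 g'(y)=-\theta\frac y2\,\nu\cdot U(y)+\frac\theta2\int_{y_0}^y\nu\cdot U\dd y',
\]
and Gr\"onwall's lemma yields $g\equiv0$ and $\nu\cdot U\equiv0$. We also note that
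$\nu\cdot V>0$ for all $V\in\mfU$.

\emph{Step 2: Fixed $Y$.} Take $\hat\mu$ affine. Then $\int a'\cdot\hat\mu'\dd y$ is
determined by the boundary values. Since $h$ is superlinear in $C$, the remaining
term on the right of \eqref{eq:BVPentropy} is at most
$K_Y+\frac\theta4\int h\dd y$. So $\sqrt C$ is bounded in $\rmH^1(-Y,Y)$, uniformly
in $\theta$. By compactness and Step 1, all solutions $a$ take values in one
compact subset of $\mfU$. Let $\mfU'\Subset\mfU$ be an open neighborhood of this
set. For continuous $a:[-Y,Y]\to\overline{\mfU'}$, let $\mathcal F_\theta(a)$ be
the solution $\tilde a$ of $\tilde a''=-\theta\frac y2(A^{-1}(a))'$ with the
prescribed boundary values. This is a compact homotopy without fixed points on the
boundary of $\rmC([-Y,Y];\mfU')$, and $\mathcal F_0$ is constant with value in that
set. The Leray--Schauder degree gives a solution for $\theta=1$, which is smooth by
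bootstrapping.

\emph{Step 3: The limit $Y\to\infty$.} Now take $\theta=1$ and $\hat\mu=\bar\mu$.
We have $\int a'\cdot\bar\mu'\dd y=[a\cdot\bar\mu']_{-Y}^Y-\int_{-1}^1a\cdot\bar\mu''\dd y$,
with bounded boundary terms. For $\pm y\ge1$ we have
$y(U{-}Q\hat C)\cdot\bar\mu'\le|y|\,\nu_\pm\cdot Q\hat C$, which decays
exponentially. So the right-hand side of \eqref{eq:BVPentropy} is at most
$K+\frac14\int h\dd y$, with $K$ independent of $Y$. As
$h\ge|C^{1/2}-\hat C^{1/2}|^2$, the functions $C^{1/2}-\hat C^{1/2}$, extended by
zero, are bounded in $\rmH^1(\R)$. A subsequence converges locally uniformly, and
the limit satisfies $C(\pm\infty)=C_\pm$. Because $Q(C_-{+}C_+)\in\mfU$, Step 1
shows that $a(y)\in\mfU$ for all $y$. Hence the limit is a similarity profile.
\end{proof}

\subsection{Cluster networks and the main result}

A \emph{cluster network with $m$ monomers} has one species $X_q$ for each
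composition $q\in I=\{q\in\N_0^m:1\le|q|_1\le q_*\}$ and the reactions
\[
 X_q+X_{e_j}\rightleftharpoons X_{q+e_j}\qquad\text{for }1\le|q|_1<q_*,\ \ j=1,\dots,m .
\]
This is a finite multicomponent Becker--D\"oring system. Here $Qc=\sum_qc_q\,q$
counts the monomers of each type, and $\mfU=(0,\infty)^m$. The network is specified
by $q_*$, $c^*$, and the diffusion constants $d_q$. The rate constants $k_r$ remain
free. The next lemma is proved in the appendix.

\begin{lemma}[Distance to local equilibrium]\label{le:local}
For a cluster network and a compact set $\calK'\subset\mfU$, there is $K$ such
that $|c-\Psi(Qc)|^2\le K\mfd(c)$ for all $c\in(0,\infty)^I$ with $Qc\in\calK'$.
\end{lemma}

We write $B_r$ for the closed ball of radius $r$ about $0$ in $\R^n$. An initial
datum $c^0$ is \emph{admissible} if its components are continuous and lie between
two positive constants. The estimates below do not depend on these constants. By
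the solution of \eqref{eq:scaled} we mean the maximal classical solution that is
bounded on compact time intervals.

\begin{theorem}[Arbitrary dynamics of the mixing layer]\label{th:main}
Let $d>1$, $n\in\N$, and $\eta>0$, and let $f\in\rmC^\infty(\R^n;\R^n)$ satisfy
$\xi\cdot f(\xi)<0$ for $|\xi|\ge1$. Then there exist
\begin{itemize}\itemsep0pt
\item a cluster network with $2n{+}2$ monomers and all $d_q\in\{1,d\}$, and two
positive equilibria $C_\pm$,
\item a number $\eps>0$ and a vector field $\hat f$ with
$\|\hat f-f\|_{\rmC^1(B_4)}\le\eta$ and $\xi\cdot\hat f(\xi)<0$ for
$1\le|\xi|\le4$,
\item functions $C_\xi$, $\xi\in B_4$, from $\R$ into the positive equilibria, with
$C_\xi(\pm\infty)=C_\pm$, such that $\xi\mapsto C_\xi-C_0\in\rmH^2$ is a $\rmC^1$
embedding,
\end{itemize}
with the following properties. Call a solution $\zeta:[0,\infty)\to B_4$ of
$\dot\zeta=\eps\hat f(\zeta)$ an orbit. For every choice of the rate constants
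$k_r>0$ there are $K,\omega_*>0$ such that:

{\rm(a)} For each orbit, $U(\tau)=QC_{\zeta(\tau)}$ solves \eqref{eq:reduced}. In
particular, $C_\xi$ is a similarity profile if $\hat f(\xi)=0$.

{\rm(b)} Let $c^0$ be admissible, $\xi_0\in B_2$, and
$\omega:=\calE(c^0\,|\,C_{\xi_0})+1/t_0\le\omega_*$. Then the solution of
\eqref{eq:scaled} with $c(0)=c^0$ is global, and there is an orbit with
$|\zeta(0)-\xi_0|^2\le K\omega$ and
\begin{equation}\label{eq:main}
 \calE\big(c(\tau)\,|\,C_{\zeta(\tau)}\big)\le K\omega\,\ee^{-2\sigma\tau}
 \qquad\text{for all }\tau\ge0 .
\end{equation}

{\rm(c)} If $1/t_0\le\omega_*$, then for each orbit with $\zeta(0)\in B_1$ there is
a solution satisfying \eqref{eq:main} with $\omega=1/t_0$.
\end{theorem}

The parameter $t_0$ does not occur in the original system \eqref{eq:RDS}. Taking it
large only means that the initial layer $\tilde c(0,x)=c^0(x/\sqrt{t_0})$ is wide.
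The proof occupies Sections \ref{se:approx} to \ref{se:full}.

For later use we record two elementary estimates. If the number $C$ ranges in a
compact subset of $(0,\infty)$, then $C\LB(c/C)$ is comparable to
$|c{-}C|\log(1{+}|c{-}C|)$, uniformly in $c\ge0$. Hence any family $C_\xi$ as in
the theorem satisfies
\begin{subequations}
\begin{align}
 \calE(c\,|\,C_\xi)&\le K\big(\calE(c\,|\,C_{\xi'})+|\xi-\xi'|^2\big),\label{eq:triangle}\\
 \|c-C_\xi\|_{\rmL^1+\rmL^2}^2&\le K\,\calE(c\,|\,C_\xi)\qquad
 \text{if }\calE(c\,|\,C_\xi)\le1.\label{eq:L1L2}
\end{align}
\end{subequations}

\begin{corollary}[Multistability, oscillations, and chaos]\label{co:examples}
For every $d>1$, each of the following occurs for some cluster network with
$d_q\in\{1,d\}$, some positive equilibria $C_\pm$, and all rate constants.

{\rm(i)} Four monomers: there are at least as many different similarity profiles
$C$ as any prescribed number, and each is stable. That is,
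$\calE(c(\tau)\,|\,C)\le K\omega\ee^{-\kappa\tau}$ with $\kappa>0$ whenever $c^0$ is
admissible and $\omega=\calE(c^0\,|\,C)+1/t_0$ is small.

{\rm(ii)} Six monomers: there is a nonconstant periodic function
$\tau\mapsto C^{\rm per}(\tau)$ such that
$\calE(c(\tau)\,|\,C^{\rm per}(\tau{+}\tau_*))\to0$ exponentially, for some phase
$\tau_*$, whenever $c^0$ is admissible and $\calE(c^0\,|\,C^{\rm per}(0))+1/t_0$ is
small. For none of these solutions does $\tilde c(t,\sqrt t\;\cdot\,)$ converge in
distributions as $t\to\infty$.

{\rm(iii)} $2n{+}2$ monomers: given a transitive uniformly hyperbolic attractor of
a smooth flow in $\R^n$, there is a solution of \eqref{eq:scaled} on whose
$\omega$-limit set in $\rmL^1_{\rm loc}$ the reduced system induces a flow that is
orbit equivalent to the flow on this attractor.
\end{corollary}

\begin{proof}
For (i) take $n=1$ and an $f$ with the required number of zeros at which $f'<0$.
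For (ii) take $n=2$ and $f(\xi)=(\frac14-|\xi|^2)\xi+\xi^\perp$. For small $\eta$
the stable zeros and the hyperbolic limit cycle persist for $\hat f$, and they
attract nearby orbits exponentially, the cycle with asymptotic phase. Now use part
(b) and \eqref{eq:triangle}. The last claim in (ii) follows from \eqref{eq:L1L2}
and $\tilde c(t,\sqrt t\,y)=c\big(\tau,y\sqrt{t/(t{+}t_0)}\big)$. For (iii) we
scale the attractor into the interior of $B_1$ and modify the field away from it
to obtain an admissible $f$. By structural stability of hyperbolic sets
\cite[Sec.\,18.2]{KaH95}, $\hat f$ has an orbit equivalent invariant set. Apply
part (c) to an orbit whose $\omega$-limit set is this whole set.
\end{proof}

Part (ii) also shows that the Riemann problem for the fast-reaction limit
$U_t=A(U)_{xx}$ can have a continuum of solutions that are bounded, positive, and
classical for $t>0$. Indeed, the functions
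$QC^{\rm per}(\tau_*{+}\log t,x/\sqrt t)$ all tend to the same step function as
$t\to0$.

\section{Approximation of fluxes by cluster networks}
\label{se:approx}

Let $m=2n{+}2$ and write
$V=(p,s,u,v)\in\Omega:=(0,1)\times\R\times\R^n\times\R^n$. We consider fluxes
\begin{equation}\label{eq:A0}
 A^0(V)=V+\big(0,\,0,\,F(p,v),\,G(p,u)\big)
\end{equation}
with smooth $F$ and $G$. We assume that $F(p,\cdot)=0$ for $p$ outside a compact
subset of $(0,\frac12)$ and that $G(p,\cdot)=0$ for $p$ outside a compact subset of
$(\frac12,1)$.

\begin{proposition}[Density of mass-action fluxes]\label{pr:approx}
Let $d>1$, $k\in\N$, and let $\calK\subset\Omega$ be a compact box. Then one can
choose a cluster network with $m$ monomers and $d_q\in\{1,d\}$, and an invertible
affine map $\calM$ with $\calM(\calK)\subset\mfU$, such that
$\|\calM^{-1}\circ A\circ\calM-A^0\|_{\rmC^k(\calK)}$ is arbitrarily small.
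\end{proposition}

\begin{proof}
If $M$ is the linear part of $\calM$, then
\begin{equation}\label{eq:excess}
 \calM^{-1}\big(A(\calM V)\big)-V=M^{-1}Q(\bfD{-}1)\Psi(\calM V).
\end{equation}
We approximate $A^0-\mathrm{id}$ by maps of this form in four steps, each with an
arbitrarily small error in $\rmC^k(\calK)$. We use the following consequence of the
inverse function theorem.
\begin{itemize}
\item[$(*)$] Let $X_j\to X$ and $Y_j\to Y$ in $\rmC^\infty_{\rm loc}$, where $X$ is
a diffeomorphism between open sets and the $X_j$ are injective. Then each compact
subset of the range of $X$ lies in the range of $X_j$ for large $j$, and
$Y_j\circ X_j^{-1}\to Y\circ X^{-1}$ there with all derivatives.
\end{itemize}

\emph{Step 1: Exponential sums.} Approximate the component $F_j(p,\sinh\nu)$, with
$\sinh$ acting componentwise, by a polynomial in
$(p,\ee^{\nu_1},\dots,\ee^{\nu_n})$. Multiply by a nonnegative cut-off in $p$ and
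sort the monomials by sign. Doing the same for $G$, we may assume that
\[
 F_j(p,\sinh\nu)=(d{-}1)(F_j^+{-}F_j^-)(p,\nu),\qquad
 G_j(p,\sinh\mu)=(d{-}1)(G_j^+{-}G_j^-)(p,\mu).
\]
Here each $F_j^\pm$ is a finite sum of terms $a(p)\ee^{l\cdot\nu}$ with
$l\in\N_0^n$ and $0\le a\in\rmC^\infty_{\rm c}(0,\frac12{-}2\delta_0)$, for some
$\delta_0>0$. Each $G_j^\pm$ is such a sum in $\mu$, with coefficients in
$\rmC^\infty_{\rm c}(\frac12{+}2\delta_0,1)$.

\emph{Step 2: Buffers and carriers.} For an integer $\lambda\ge2$ choose positive
$a_\lambda,b_\lambda\in\rmC^\infty([0,1])$ with
$(a_\lambda,b_\lambda)=(\lambda^2,1)$ for $p\le\frac12-\delta_0$ and
$(a_\lambda,b_\lambda)=(1,\lambda^2)$ for $p\ge\frac12+\delta_0$. Set
\begin{align*}
 \Zs(p,\mu,\nu)&=\sum\nolimits_j\big(a_\lambda(p)\cosh\mu_j+b_\lambda(p)\cosh\nu_j\big),\\
 \Zf(p,\mu,\nu)&=\frac1\lambda\sum\nolimits_{j,\pm}
 \big(F_j^\pm(p,\nu)\,\ee^{\pm\lambda\mu_j}+G_j^\pm(p,\mu)\,\ee^{\pm\lambda\nu_j}\big).
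\end{align*}
The terms of $\Zs$ will become slowly diffusing species and those of $\Zf$ fast
ones. Define
\begin{equation}\label{eq:XY}
 X(p,s,\mu,\nu)=\big(p,s,\nabla_{\mu,\nu}(\Zs{+}\Zf)\big),\qquad
 Y(p,s,\mu,\nu)=\big(0,0,(d{-}1)\nabla_{\mu,\nu}\Zf\big).
\end{equation}
Since $\Zs+\Zf$ is uniformly convex in $(\mu,\nu)$, the map $X$ is a diffeomorphism
of $\Omega$. We claim that $Y\circ X^{-1}\to A^0-\mathrm{id}$ in
$\rmC^\infty_{\rm loc}(\Omega)$ as $\lambda\to\infty$. For $|p-\frac12|<2\delta_0$
both maps vanish. For $p<\frac12-\delta_0$ we substitute
$\mu=\tilde\mu/\lambda^2$ after differentiating, and find
\begin{gather*}
 \partial_{\mu_j}\Zs=\lambda^2\sinh(\tilde\mu_j/\lambda^2),\qquad
 \partial_{\mu_j}\Zf=F_j^+\ee^{\tilde\mu_j/\lambda}-F_j^-\ee^{-\tilde\mu_j/\lambda},\\
 \nabla_\nu\Zs=\sinh\nu,\qquad\nabla_\nu\Zf=O(1/\lambda).
\end{gather*}
So, in $\rmC^\infty_{\rm loc}$ as functions of $(p,s,\tilde\mu,\nu)$,
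\[
 X\to\big(p,\,s,\,\tilde\mu+(F^+{-}F^-)(p,\nu),\,\sinh\nu\big),\qquad
 Y\to\big(0,0,F(p,\sinh\nu),0\big).
\]
The first limit is a diffeomorphism, so $(*)$ proves the claim in this region. The
region $p>\frac12+\delta_0$ is symmetric. We fix $\lambda$ large.

\emph{Step 3: Polynomial coefficients.} The functions $\Zs$ and $\Zf$ are finite
sums of terms $a(p)\ee^{l'\cdot(\mu,\nu)}$ with $l'\in\Z^{2n}$ and
$0\le a\in\rmC^\infty([0,1])$. For $r\in\N$ we replace each coefficient $a(p)$ by
\[
 \sum_{i=0}^ra(i/r)\binom riz_1^i\,z_2^{r-i},\qquad
 \text{where }z_1=p\ \text{ and }\ z_2=1-p+s/r^2 .
\]
This equals $(1{+}s/r^2)^r$ times the $r$-th Bernstein polynomial of $a$ at the
point $p/(1{+}s/r^2)$. Bernstein polynomials of smooth functions converge with all
derivatives, so the new coefficient tends to $a(p)$ in
$\rmC^\infty_{\rm loc}((0,1){\times}\R)$. Denote the new sums by $\Zs_r,\Zf_r$ and
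the corresponding maps \eqref{eq:XY} by $X_r,Y_r$. Again by convexity, $X_r$ is a
diffeomorphism of the set $\{z_1,z_2>0\}$, which contains any given compact subset
of $\Omega$ for large $r$. By $(*)$ we have $Y_r\circ X_r^{-1}\to Y\circ X^{-1}$ in
$\rmC^k(\calK)$. We fix $r$ large, and larger than the modulus of every entry of
the exponents $l'$.

\emph{Step 4: The network.} Put $z_i=\ee^{\theta_i}$ and
$\varpi=(\theta_1,\theta_2,\mu,\nu)\in\R^m$. For $\kappa>0$, the function
$\kappa(z_1{+}z_2)+\Zs_r+\Zf_r$ is a positive combination of finitely many
exponentials $\ee^{l\cdot\varpi}$. Their exponents $l=(l_1,l_2,l')$ satisfy
$l_1,l_2\ge0$ and $l_1+l_2\ge\max\{1,|l'|_\infty\}$. Hence the unimodular map
\[
 \mathbb T(l_1,l_2,l')=\big(l_1,\ l_2,\ l'+(l_1{+}l_2)(1,\dots,1)\big)
\]
sends them into $I$ if $q_*$ is large enough. Let $Z^0$ be the sum of
$\ee^{(\mathbb T^{-1}q)\cdot\varpi}$ over those $q\in I$ that are not obtained in
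this way. We define $c^*_q>0$ by
\[
 Z:=\kappa(z_1{+}z_2)+\Zs_r+\Zf_r+\kappa^{-1}Z^0
 =\sum\nolimits_{q\in I}c_q^*\,\ee^{(\mathbb T^{-1}q)\cdot\varpi}.
\]
Set $d_q=d$ if the exponent $\mathbb T^{-1}q$ occurs in $\Zf_r$, and $d_q=1$
otherwise. An exponent of $\Zf_r$ has an entry $\pm\lambda$ in $l'$, so it occurs
in no other summand of $Z$. Therefore the equilibrium
$c=\sfc(\mathbb T^{-\top}\varpi)$ satisfies
\[
 Qc=\mathbb T\nabla_\varpi Z\qquad\text{and}\qquad
 Q(\bfD{-}1)c=(d{-}1)\,\mathbb T\nabla_\varpi\Zf_r .
\]
Let $\calM(p,s,u,v)=\mathbb T\big(\kappa p,\ \kappa(1{-}p{+}s/r^2),\ u,\ v\big)$. As
$\kappa\to\infty$ we have $\kappa^{-1}\partial_{\theta_i}Z\to z_i$. Hence
$\calM^{-1}(Qc)\to X_r$ and $M^{-1}Q(\bfD{-}1)c\to Y_r$ in
$\rmC^\infty_{\rm loc}$, as functions of $\varpi$. The map $\varpi\mapsto Qc$ is
injective with range $\mfU$, so $(*)$ and \eqref{eq:excess} complete the proof.
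\end{proof}

\section{The invariant manifold of the reduced system}
\label{se:manifold}

We now fix $d$, $n$, $f$, and $\eta$ as in Theorem \ref{th:main}, and construct a
network for each small $\eps>0$. It is important to distinguish two kinds of
generic constants. From here on, $K_0$ depends only on $n$ and $f$, whereas $K$ may
also depend on $\eps$, the network, and its rate constants.

\subsection{Choice of the network}

For $w=(w_1,w_2,u,v)$ with values in $\R^m$ we extend the notation of Section
\ref{se:linear} by
\[
 bw=(0,0,\check\gamma v,\gamma u),\qquad
 \ell w=\big(\ell(u_j,v_j)\big)_{j=1}^n\in\R^n,\qquad
 \Sigma\xi=(0,0,\varphi\,\xi,\check\varphi\,\xi).
\]
Then $\calL w=Lw+(bw)_{yy}$ consists of two copies of $L$ and $n$ copies of the
former operator. So Corollary \ref{co:weighted} remains valid, with
$\calL\Sigma=0$ and $\ell\Sigma=\mathrm{id}$. We put
$\varrho=1+\max_{\xi\in B_4}\|\Sigma\xi\|_{\rmH^3}$ and
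\[
 N_0(y,w)=\big(0,\,0,\,\vartheta^{-1}\check\gamma(y)\check\varphi(y)\,
 f(v/\check\varphi(y)),\,0\big)\quad\text{for }{-}y\in J,
\]
with $N_0=0$ for all other $y$. This function is smooth, and the definition of
$\vartheta$ gives
\begin{equation}\label{eq:projN0}
 \ell\big(N_0(\cdot,\Sigma\xi)_{yy}\big)=f(\xi).
\end{equation}

The dependence on $y$ is supplied by the first component of $V$. The function
$P(y)=\frac12+\frac14\operatorname{erf}(y/2)$ is strictly increasing and satisfies
$LP=0$. Hence
\[
 \big(0,0,F(P(y),v),G(P(y),u)\big):=b(y)w+\eps N_0(y,w),
\]
with $F=G=0$ for $p\notin(\frac14,\frac34)$, defines a flux $A^0$ of the form
\eqref{eq:A0}. Let $S_\delta=\mathrm{diag}(\delta,1,\dots,1)$ and
$\calK=[\frac18,\frac78]\times[-\varrho{-}2,\varrho{+}2]^{m-1}$. For small
$\delta>0$ we have $P(y)e_1+S_\delta w\in\calK$ on the set
$\mathcal O=\{(y,w):|w|\le\varrho+2\}$. As $\delta\to0$,
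\[
 S_\delta^{-1}(A^0{-}\mathrm{id})(Pe_1{+}S_\delta w)
 =\big(0,0,F(P{+}\delta w_1,v),G(P{+}\delta w_1,u)\big)\ \longrightarrow\ bw+\eps N_0
\]
in $\rmC^5(\mathcal O)$, with equality for $w=0$. We first fix $\delta$ small. Then
we choose the network and $\calM$ by Proposition \ref{pr:approx} with $k=5$, and
set
\[
 \calU(y,w)=\calM\big(P(y)e_1+S_\delta w\big),\qquad H=S_\delta^{-1}M^{-1}Q(\bfD{-}1).
\]
By \eqref{eq:excess} and because $P'$ is a Gaussian, these choices can be made such
that on $\mathcal O$
\begin{equation}\label{eq:N}
\begin{gathered}
 H\Psi(\calU(y,w))=b(y)w+N(y,w),\qquad N=\eps N_0+N_1,\\
 \|N_1\|_{\rmC^5(\mathcal O)}+\|\partial_yN_1(\cdot,0)\|_{\rmH^2}\le\eps^2 .
\end{gathered}
\end{equation}
The reduced system reads $U_\tau=LU+(Q(\bfD{-}1)\Psi(U))_{yy}$. Since $LP=0$, the
substitution $U=\calU(y,w)$ with $|w|\le\varrho+2$ turns it into
\begin{equation}\label{eq:w}
 w_\tau=\calL w+N(\cdot,w)_{yy}.
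\end{equation}

\subsection{Construction of the manifold}

Equation \eqref{eq:w} is quasilinear. As in \cite{Mie88}, we therefore base the
Lyapunov--Perron method on maximal regularity in weighted spaces.

\begin{proposition}[Invariant manifold]\label{pr:manifold}
For small $\eps>0$ there is $W\in\rmC^1(B_4;\rmH^2)$ with $\ell W(\xi)=\xi$,
$\|W(\xi)\|_{\rmH^3}\le\varrho$, and $\|W-\Sigma\|_{\rmC^1(B_4;\rmH^2)}\le K_0\eps$.
The field $\hat f(\xi)=\eps^{-1}\ell\big(N(\cdot,W(\xi))_{yy}\big)$ satisfies
$\|\hat f-f\|_{\rmC^1(B_4)}\le K_0\eps$ and
\begin{equation}\label{eq:invariance}
 \rmD W(\xi)\,\eps\hat f(\xi)=\calL W(\xi)+N(\cdot,W(\xi))_{yy}\qquad\text{for }\xi\in B_4 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi$ be smooth with $\chi=1$ on $[0,\varrho]$ and $\chi=0$ on
$[\varrho{+}1,\infty)$, and set $\calN(w)=\chi(\|w\|_{\rmH^3})N(\cdot,w)_{yy}$.
Since $\|w\|_{\rmL^\infty}\le\|w\|_{\rmH^1}$, the chain rule and \eqref{eq:N} show
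that $\calN\in\rmC^1(\rmH^3;\rmH^1)$, and that $\calN$ and $\rmD\calN$ are globally
bounded by $K_0\eps$. By Corollary \ref{co:weighted}(b), a function $w\in\calY^3$
solves $w_\tau=\calL w+\calN(w)$ with $\ell w(0)=\xi$ if and only if
\[
 w=\Sigma\xi+\calT\calN(w).
\]
For small $\eps$ the right-hand side is a contraction on $\calY^3$. Its fixed point
$w^\xi$ is $K_0$-Lipschitz in $\xi\in\R^n$ and satisfies
$\|w^\xi-\Sigma\xi\|_{\calY^3}\le K_0\eps$. We set $W(\xi)=w^\xi(0)$.

Let $\mathcal B_{\xi,\xi'}:\calY^3\to\calY^1$ act at each time by
$\int_0^1\rmD\calN\big(w^\xi+\theta(w^{\xi'}{-}w^\xi)\big)\dd\theta$. Its norm is
at most $K_0\eps$, and by dominated convergence it is strongly continuous in
$(\xi,\xi')$. We have
\begin{align*}
 w^{\xi'}-w^\xi&=(1-\calT\mathcal B_{\xi,\xi'})^{-1}\Sigma(\xi'{-}\xi),\\
 W(\xi')-W(\xi)&=\Sigma(\xi'{-}\xi)+\big(\calT\mathcal B_{\xi,\xi'}(w^{\xi'}{-}w^\xi)\big)(0).
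\end{align*}
The inverse is strongly continuous as well, and $\Sigma$ has finite rank. Hence $W$
is of class $\rmC^1$ into $\rmH^2$, with the stated bound.

Next let $\zeta(\tau)=\ell w^\xi(\tau)$, so that
$|\dot\zeta|=|\ell\calN(w^\xi)|\le K_0\eps$. Uniqueness gives
$w^\xi(\cdot+\tau)=w^{\zeta(\tau)}$, and the Lipschitz bound then yields
$\|\partial_\tau w^\xi\|_{\calY^3}\le K_0\eps$. Thus $w^\xi\in\rmC(\R;\rmH^3)$ and
$\|W(\xi)-\Sigma\xi\|_{\rmH^3}\le K_0\eps\le1$. In particular, the cut-off equals
$1$ at $W(\xi)$ for $\xi\in B_4$. Differentiating $w^\xi(\tau)=W(\zeta(\tau))$ at
$\tau=0$ gives \eqref{eq:invariance}.

Finally, on the ball of radius $\varrho$ in $\rmH^2$, the map
$w\mapsto\ell(N_0(\cdot,w)_{yy})$ is bounded in $\rmC^2$ by $K_0$, and
$w\mapsto\ell(N_1(\cdot,w)_{yy})$ is bounded in $\rmC^1$ by $K_0\eps^2$. Together
with \eqref{eq:projN0} and the bound on $W-\Sigma$, this proves the estimate for
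$\hat f-f$.
\end{proof}

We define
\[
 U_\xi=\calU(\cdot,W(\xi)),\qquad C_\xi=\Psi(U_\xi),\qquad
 C_\pm=\Psi\big(\calM(P(\pm\infty)e_1)\big).
\]
The map $\xi\mapsto C_\xi-C_0\in\rmH^2$ is of class $\rmC^1$. It has the bounded
linear left inverse $\ell S_\delta^{-1}M^{-1}Q$, so it is an embedding. For small
$\eps$ the field $\hat f$ has the properties listed in Theorem \ref{th:main}, and
\eqref{eq:invariance} is assertion (a).

\section{Convergence for the full system}
\label{se:full}

We have no useful control of the entropy constants of the network just constructed.
The entropy alone can therefore not show that the manifold is attracting. We use it
to control the deviation from local equilibrium, and take the decay from Section
\ref{se:linear}. All constants in this section are independent of $t_0$, of the time
interval, and of the solution.

\subsection{Two estimates near the manifold}

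Let $c$ solve \eqref{eq:scaled} with an admissible datum of finite relative
entropy. On compact subintervals of its life span, $c$ is bounded, and it is
bounded away from zero because the loss terms in $R_q$ contain the factor $c_q$.
The difference $\tilde c-C_0(\cdot/\sqrt{t_0})$ solves a linear heat system with
bounded potential and with source and datum in $\rmL^2$. Hence $c-C_0$ is
continuous in time with values in $\rmL^2$ and locally square integrable with
values in $\rmH^1$.

We define $w$, $\xi$, $z$, $C$, and $h$ by
\[
 Qc=\calU(\cdot,w),\quad\xi=\ell w,\quad z=w-W(\xi),\quad C=C_{\xi(\tau)},\quad
 h=H(c-C)-bz,
\]
and we work on an interval $[0,T]$ on which $\xi(\tau)\in B_3$. Then $\ell z=0$ and
$Q(c{-}C)=MS_\delta z$. Applying $Q$ to \eqref{eq:scaled} and using \eqref{eq:N}
for $C$, we get
\[
 w_\tau=Lw+(Hc)_{yy}=\calL w+\big(N(\cdot,W(\xi))+h\big)_{yy}.
\]
With \eqref{eq:invariance} it follows that
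\begin{equation}\label{eq:modulation}
 \dot\xi=\eps\hat f(\xi)+\mfe,\qquad z_\tau=\calL z+h_{yy}-\rmD W(\xi)\mfe,
 \qquad\text{where }\mfe:=\ell(h_{yy}).
\end{equation}
With $\rho=c/C$ we abbreviate
\[
 E=\calE(c\,|\,C),\qquad
 \calI=\sum_qd_q\int_\R C_q\frac{(\partial_y\rho_q)^2}{\rho_q}\dd y,\qquad
 \calD=\int_\R\mfd(c)\dd y .
\]

We distinguish two regions in space. Where $|z|\le1$, we have $|w|\le\varrho+1$, so
$Qc$ and $QC$ lie in the compact convex set $\calM(\calK)\subset\mfU$. By Lemma
\ref{le:local}, the local equilibrium $\bar c=\Psi(Qc)$ satisfies
\begin{equation}\label{eq:good}
 |c-\bar c|^2\le K\mfd(c)\quad\text{and}\quad|\bar c-C|\le K|z|\qquad\text{where }|z|\le1 .
\end{equation}
In the other region we use $|c|\le|Qc|_1\le K(1+|z|)$ and obtain
\begin{equation}\label{eq:bad}
 1/K\le|c-C|\le K|z|\qquad\text{where }|z|>1 .
\end{equation}
Since $|h|\le K|c-C|$ everywhere, these bounds imply
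\begin{equation}\label{eq:L2}
 |\mfe|^2+\|c-C\|_{\rmL^2}^2\le K\big(\calD+\|z\|_{\rmL^2}^2\big).
\end{equation}

\begin{lemma}[Entropy estimate]\label{le:entropy}
If $t_0$ is large enough, then a.e.\ on $(0,T)$
\[
 \dot E+\tfrac12E+\calI+\tfrac12t_0\ee^\tau\calD
 \le K\big(\|z\|_{\rmL^2}^2+\ee^{-\tau}/t_0\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:invariance} and \eqref{eq:modulation}, the reference function solves
\[
 C_\tau=\bfD C_{yy}+\frac y2C_y+\Lambda+\rmD_\xi C_\xi\,\mfe\qquad\text{with }
 \Lambda=\rmD\Psi(U_\xi)A(U_\xi)''-\bfD C_\xi'' .
\]
We have $Q\Lambda=0$, and $\|\Lambda\|_{\rmL^2}+\|\Lambda\|_{\rmL^\infty}\le K$
because $W(\xi)$ is bounded in $\rmH^3$. The density $E_q=C_q\LB(\rho_q)$ satisfies
\[
 \Big(\partial_\tau-d_q\partial_y^2-\frac y2\partial_y\Big)E_q
 =-d_qC_q\frac{(\partial_y\rho_q)^2}{\rho_q}+t_0\ee^\tau R_q(c)\log\rho_q
 +(1{-}\rho_q)(\Lambda+\rmD_\xi C_\xi\,\mfe)_q .
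\]
We sum over $q$, integrate against a cut-off $\chi(|y|/Y)$, and let $Y\to\infty$.
As $\log(C/c^*)$ is orthogonal to $\ker Q$, we obtain the analog of the splitting in
\cite[Prop.\,3.1]{MiS23c}:
\[
 \dot E+\tfrac12E+\calI+t_0\ee^\tau\calD
 =\int_\R(1-\rho)\cdot\big(\Lambda+\rmD_\xi C_\xi\,\mfe\big)\dd y .
\]
Where $|z|\le1$, we have $\Lambda\cdot\log(\bar c/C)=0$, since $\bar c$ and $C$ are
both equilibria. So \eqref{eq:good} gives
\[
 |(\rho-1)\cdot\Lambda|
 =\Big|\Big(\frac{c-\bar c}C+\frac{\bar c}C-1-\log\frac{\bar c}C\Big)\cdot\Lambda\Big|
 \le K|\Lambda|\big(\mfd(c)^{1/2}+|z|^2\big).
\]
By \eqref{eq:bad} the final bound also holds where $|z|>1$. Using \eqref{eq:L2} for
the term with $\mfe$, the right-hand side of the entropy identity is at most
$K(\calD^{1/2}+\calD+\|z\|_{\rmL^2}^2)$. Young's inequality completes the proof.
\end{proof}

\begin{lemma}[Estimate in the weak norm]\label{le:weak}
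If $\eps$ is small enough, depending only on $n$ and $f$, then
\[
 \int_0^T\ee^{2\sigma\tau}\|z\|_{\rmL^2}^2\dd\tau\le
 K\Big(\|z(0)\|_{\rmH^{-1}}^2+\int_0^T\ee^{2\sigma\tau}\big(\calD+E^2\calI\big)\dd\tau\Big).
\]
\end{lemma}

\begin{proof}
Where $|z|\le1$, formula \eqref{eq:N} gives $h=H(c-\bar c)+N(y,w)-N(y,W(\xi))$.
Hence $|h|\le K\mfd(c)^{1/2}+K_0\eps|z|$ there. For the other region we set
$g=\sqrt\rho-1$. Then $\|g\|_{\rmL^2}^2\le KE$, $\|g_y\|_{\rmL^2}^2\le K\calI$, and
$|c-C|\le K(|g|+|g|^2)$. Where $|z|>1$, estimate \eqref{eq:bad} forces
$|g|\ge1/K$, and so $|h|^2\le K|g|^6$. Since
$\int_\R|g|^6\dd y\le\|g\|_{\rmL^2}^4\|g_y\|_{\rmL^2}^2$, we arrive at
\begin{equation}\label{eq:h}
 \|h\|_{\rmL^2}^2\le K_0\eps^2\|z\|_{\rmL^2}^2+K\big(\calD+E^2\calI\big).
\end{equation}
The source term in \eqref{eq:modulation} satisfies
$\|h_{yy}-\rmD W(\xi)\mfe\|_{\rmH^{-2}}\le K_0\|h\|_{\rmL^2}$. We apply Corollary
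\ref{co:weighted}(a) to $z$ and insert \eqref{eq:h}. The term with $K_0\eps^2$ can
be absorbed, because $K_0$ does not depend on $\eps$ or the network.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{th:main}]
We fix $\eps$ so small that the conclusions of Section \ref{se:manifold} and Lemma
\ref{le:weak} hold, and that $\eps\hat f$ has Lipschitz constant at most $\sigma/2$
on $B_4$. This fixes the network. Assertion (a) was proved in Section
\ref{se:manifold}.

\emph{Step 1: Decay.} Let $c^0$, $\xi_0$, and $\omega$ be as in (b). From
\eqref{eq:L1L2} and $\rmL^1+\rmL^2\subset\rmH^{-1}$ we get
$\|w(0)-W(\xi_0)\|_{\rmH^{-1}}^2\le K\omega$. With \eqref{eq:triangle} this implies
\[
 |\xi(0)-\xi_0|^2+\|z(0)\|_{\rmH^{-1}}^2+E(0)\le K\omega .
\]
Suppose that $\xi\in B_3$ and $E\le E_*$ on $[0,T]$. We multiply the inequality of
Lemma \ref{le:entropy} by $\ee^{2\sigma\tau}$, use $2\sigma\le1/2$, integrate, and
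insert Lemma \ref{le:weak}:
\[
 \ee^{2\sigma T}E(T)+\int_0^T\ee^{2\sigma\tau}\big(\calI+\tfrac12t_0\calD\big)\dd\tau
 \le K\omega+K\int_0^T\ee^{2\sigma\tau}\big(\calD+E_*^2\,\calI\big)\dd\tau .
\]
With this $K$, we fix $E_*$ by $KE_*^2=1/2$ and require $\omega_*\le1/(4K)$. Then
the last integral is absorbed. Using Lemma \ref{le:weak} again and \eqref{eq:L2}, we
conclude that
\begin{equation}\label{eq:decay}
 \ee^{2\sigma T}E(T)+\int_0^T\ee^{2\sigma\tau}|\mfe|^2\dd\tau\le K\omega .
\end{equation}
In particular, $\int_0^T|\mfe|\dd\tau\le K\sqrt\omega$. Since
$\frac{\mathrm d}{\mathrm d\tau}|\xi|\le|\mfe|$ whenever $|\xi|\ge1$, we find
$|\xi(T)|\le2+K\sqrt\omega$. For small $\omega_*$ we thus have $|\xi(T)|\le5/2$ and
$E(T)\le E_*/2$. By continuity, \eqref{eq:decay} holds on the whole life span.

\emph{Step 2: Global existence.} The bound on $E$ shows that
$m_1(t)=\sup_x\int_x^{x+1}|\tilde c(t,x')|\dd x'$ is bounded on bounded time
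intervals. As $|R(c)|\le K(1+|c|)|c|$, Duhamel's formula for \eqref{eq:RDS} gives
\[
 \|\tilde c(t)\|_{\rmL^\infty}\le K\|\tilde c(0)\|_{\rmL^\infty}
 +K\int_0^t\big(1+(t{-}t')^{-1/2}\big)\big(1+m_1(t')\big)\|\tilde c(t')\|_{\rmL^\infty}\dd t' .
\]
The singular Gr\"onwall lemma excludes blow-up.

\emph{Step 3: The limiting orbit.} Extend $\eps\hat f$ to $\R^n$ by composing it
with the projection onto $B_4$, and let $\Phi_\tau$ be its flow. For
$0\le\tau\le T$, Gr\"onwall's lemma backward in time and \eqref{eq:decay} yield
\begin{equation}\label{eq:shadow}
 \big|\Phi_{\tau-T}(\xi(T))-\xi(\tau)\big|
 \le\int_\tau^T\ee^{\sigma(\tau'-\tau)/2}|\mfe(\tau')|\dd\tau'
 \le K\sqrt\omega\,\ee^{-\sigma\tau}.
\end{equation}
Applying $\Phi_{-\tau}$ gives
$|\Phi_{-T}(\xi(T))-\Phi_{-\tau}(\xi(\tau))|\le K\sqrt\omega\,\ee^{-\sigma\tau/2}$.
Hence $\zeta_0=\lim_{T\to\infty}\Phi_{-T}(\xi(T))$ exists, and the convergence is
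uniform over all data under consideration. By \eqref{eq:shadow}, the curve
$\zeta(\tau)=\Phi_\tau(\zeta_0)$ satisfies
$|\zeta(\tau)-\xi(\tau)|\le K\sqrt\omega\,\ee^{-\sigma\tau}$. For small $\omega_*$
it stays in $B_3$, so it is an orbit. Now \eqref{eq:triangle} and \eqref{eq:decay}
give \eqref{eq:main}, and (b) is proved.

\emph{Step 4: Every orbit occurs.} Fix $t_0\ge1/\omega_*$ and apply (b) to the data
$c^0=C_{\xi_0}$ with $\xi_0\in B_2$. By Step 2 these solutions are uniformly bounded
on bounded time intervals, so they depend continuously on $\xi_0$ in $\rmL^2$. Thus
each $\xi(T)$ is continuous in $\xi_0$, and so is the uniform limit
$\zeta_0=\zeta_0(\xi_0)$. For small $\omega_*$ we have
$|\zeta_0(\xi_0)-\xi_0|\le1$. Given $\zeta_*\in B_1$, the map
$\xi_0\mapsto\zeta_*+\xi_0-\zeta_0(\xi_0)$ therefore sends $B_2$ continuously into
itself. Brouwer's theorem provides $\xi_0$ with $\zeta_0(\xi_0)=\zeta_*$, which
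proves (c).
\end{proof}

Theorem \ref{th:main} shows that a convergence theory for general networks needs a
hypothesis beyond detailed balance, such as flatness of the profile or monotonicity
of $A$. Mass conservation and binary reactions do not suffice, nor does any bound
larger than $1$ on $\max_id_i/\min_id_i$ that is independent of the network. Our
networks have very many species and at least four conservation laws, and the result
describes solutions that start near the manifold. It remains open whether two or
three conservation laws, or a single reaction among several species, already allow
non-uniqueness or oscillations. We also do not know whether the solution of
\eqref{eq:RDS} with pure step data can fail to become self-similar.

\appendix
\section{Appendix}

Here we prove the two auxiliary lemmas.

\begin{proof}[Proof of Lemma \ref{le:maxreg}]
For $L$, existence, uniqueness, and \eqref{eq:maxreg} follow from the energy
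estimate for the heat equation by the substitution $t=\ee^\tau{-}1$,
$x=\ee^{\tau/2}y$. In particular, the operator
$(\calS h)(\tau)=\int_0^\tau\ee^{(\tau-\tau')L}h_{yy}(\tau')\dd\tau'$ is bounded
from $\rmL^2(0,1;\rmH^{s+1})$ into itself and into $\rmC([0,1];\rmH^s)$, for every
$s$. The problem for $\calL$ is equivalent to $w=w_L+\calS bw$, where $w_L$ is the
solution for $L$ with the same data.

We equip $\rmL^2(0,1;\rmH^{s+1})$ with the weight $\ee^{-\lambda\tau}$,
$\lambda\ge1$. Since $\calS$ is causal, its norm is bounded uniformly in $\lambda$.
Moreover, $b\calS bw=\big(\check\gamma\,\calS(\gamma u),\gamma\,\calS(\check\gamma v)\big)$
involves the kernel \eqref{eq:kernel} only where $|\ee^{\tau/2}y-y'|\ge4$. So
$b\calS b$ is a Volterra operator whose kernel is smooth up to $\tau=0$ and compactly
supported in $(y,y')$. Its norm is therefore $O(1/\lambda)$. For large $\lambda$ the
operator $(\calS b)^2$ is a contraction, and $1-\calS b$ is invertible. As $s$ is
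arbitrary, this gives existence, uniqueness, and \eqref{eq:maxreg}.

For $g=0$ and $\tau\in(0,1]$, estimate \eqref{eq:maxreg} provides
$\tau'\in(0,\tau)$ with $\|w(\tau')\|_{\rmH^{s+1}}\le K_s\tau^{-1/2}\|w^0\|_{\rmH^s}$.
Iterating proves the smoothing property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:local}]
The vectors $c$ under consideration form a bounded set. Put $\hat c=c/c^*$. From
$\Gamma(a,b)\ge(a-b)^2/\max\{a,b\}$ we get
$|\hat c_q\hat c_{e_j}-\hat c_{q+e_j}|^2\le K\mfd(c)$ for every reaction. Let $c'$
be the positive equilibrium with the same monomer concentrations as $c$, that is,
$c'_q=c_q^*\prod_j\hat c_{e_j}^{\,q_j}$. Induction on $|q|_1$ gives
$|c-c'|^2\le K\mfd(c)$. If $\mfd(c)$ is below a small threshold, then $Qc'$ lies in
a fixed compact box in $\mfU$ containing $\calK'$, on which $\Psi$ is Lipschitz.
Since $c'=\Psi(Qc')$, we obtain $|c-\Psi(Qc)|\le K|c-c'|$, and the claim follows.
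Above the threshold it holds by boundedness.
\end{proof}

\end{document}
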